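\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lem}[mydef]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[mydef]{Example}
\newtheorem*{notations}{Notations}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\title{Absolutely special subvarieties and the monodromy projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kreutz's theorem that a special or weakly special subvariety which is weakly non-factor is dR-absolutely special. The proof exhibits one dR-absolute Hodge tensor that cuts out the subvariety: the orthogonal projector onto the Lie algebra of its monodromy group.
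\end{abstract}

\section*{Introduction}

Consider a smooth projective family over a smooth irreducible quasi-projective complex variety $S$. Its primitive cohomology in a fixed degree is a polarized variation of Hodge structure $\V$. Conjugating the family by $\sigma\in\Aut(\C/\Q)$ gives a variation $\V^\sigma$ on $S^\sigma$, whose filtered algebraic bundle with connection is conjugate to that of $\V$. Kreutz \cite{K1} calls any collection $(\V^\sigma)_\sigma$ with this compatibility an \emph{absolute variation of Hodge structure}, whether or not it comes from a family. We work in this generality.

A subvariety $Z\subset S$ determines three groups $H_Z\subset G_Z\subset G_Z^{AH}$, recalled in Section~\ref{sec1}. The first is the algebraic monodromy group. The second is the group fixing the generic Hodge tensors on $Z$, and the third is the group fixing the generic dR-absolute Hodge tensors.

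\begin{mydef}[\cite{KOU}, \cite{K1}]\label{defspecial}
We call $Z$ \emph{weakly special} (resp.\ \emph{special}, resp.\ \emph{dR-absolutely special}) if no subvariety $Y\supsetneq Z$ has $H_Y=H_Z$ (resp.\ $G_Y=G_Z$, resp.\ $G_Y^{AH}=G_Z^{AH}$). We call $Z$ \emph{weakly non-factor} if $H_Z=H_Y$ for every subvariety $Y\supset Z$ such that $H_Z$ is normal in $H_Y$.
\end{mydef}

Deligne's conjecture that Hodge cycles are absolute Hodge \cite{Del82} would make every special subvariety dR-absolutely special. The main theorem of \cite{K1} (Theorem 3.9 and Corollary 3.10 there) establishes this in the weakly non-factor case.

\begin{thm}[Kreutz; see Theorem \ref{main}]\label{intromain}
A weakly non-factor subvariety which is special, or only weakly special, is dR-absolutely special.
\end{thm}

Kreutz deduces this from the normality of $H_Z$ in $G_Z^{AH}$. To prove normality, he reduces to the smooth locus by means of period maps and Hodge varieties. He then passes to a Hodge generic point, using Andr\'e's theorem \cite{And92} and a version of Deligne's Principle B. There he identifies $G_Z^{AH}$ with the reductive Tannakian group of an absolute Hodge structure, and adapts Andr\'e's normality argument to that group. The sequel \cite{K2} takes the same route.

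We keep his final deduction, but replace all these steps by writing down a tensor. Let $V$ be the fiber of $\V$ at a point of $Z$, and let
\[
e_Z\in\End(\End V)=V^{\otimes2}\otimes (V^\vee)^{\otimes2}
\]
be the orthogonal projector onto $\operatorname{Lie}H_Z$ for the form $\tr(AB)$. We call it the \emph{monodromy projector}. It is rational, and it is obtained from the monodromy invariant tensors by linear algebra. Hence any linear or semilinear isomorphism that respects these invariants respects $e_Z$. Applied to parallel transport, to the Deligne torus and to $\sigma$, this one observation shows that $e_Z$ is flat, Hodge and dR-absolute Hodge. Its stabilizer is the normalizer of $H_Z$, and Theorem~\ref{intromain} follows.

The two substantial inputs, Schmid's theorem of the fixed part and the algebraicity of flat sections, also underlie the earlier proof. We use no period map, Hodge generic point, Principle B or Tannakian category, and no reductivity or normality theorem. The argument also says which tensor cuts out $Z$, and explains the hypothesis.

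\begin{thm}[see Theorem \ref{cutout}]
A subvariety $Z$ is weakly special and weakly non-factor if and only if it is maximal among the subvarieties on which $e_Z$ is a generic Hodge tensor.
\end{thm}

The idea that a class singled out by monodromy behaves well under conjugation is due to Voisin \cite{Voi07}. The compatibility of monodromy groups with conjugation appears in Klingler--Otwinowska--Urbanik (\cite{KOU}, \S3.1). Closest to our argument is the work of Urbanik \cite{Urb}. For variations with $\ell$-adic realizations, he shows by a torsor argument that Hodge tensors fixed by the normalizer of $H_Z$ are absolute Hodge. The projector itself is the classical Casimir tensor in another form. Our contribution is to use it here: its conjugates are known in advance, and it suffices for the whole theorem.

\begin{notations}
Varieties are complex, reduced and quasi-projective, and may be singular or reducible. Subvarieties of $S$ are closed and irreducible. Points are complex points, and paths and local systems refer to the analytic topology. A Hodge tensor is a rational tensor of type $(0,0)$. We put $V^{\otimes(m,n)}=V^{\otimes m}\otimes(V^\vee)^{\otimes n}$ and $V^\otimes=\bigoplus_{m,n}V^{\otimes(m,n)}$. A field as a subscript denotes extension of scalars.
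\end{notations}

\section{Absolute variations and their monodromy}\label{sec1}

This section fixes the definitions and records two standard facts about flat tensors.

\subsection{Generic tensors}

An \emph{absolute variation of Hodge structure} on $S$ (\cite{K1}, Definition 2.1) consists of a polarized pure $\mathbb Z$-variation of Hodge structure on each conjugate $S^\sigma$, with rational local system $\V^\sigma$, and of an identification of its filtered algebraic bundle with regular connection with the $\sigma$-conjugate of that of $\V=\V^{\mathrm{id}}$. We need no compatibility between the polarizations. On fibers we obtain $\sigma$-semilinear bijections
\[
\sigma_t:\V_{t,\C}\longrightarrow\V^\sigma_{t^\sigma,\C},
\]
which extend to tensors. A Hodge tensor $v\in\V_t^\otimes$ is \emph{dR-absolute Hodge} if $\sigma_t(v)$ is a Hodge tensor for every $\sigma$.

Let $X$ be a connected variety with a morphism to $S$; the main case is a subvariety. We keep the notation $\V$, $\V^\sigma$ for the pullbacks to $X$, $X^\sigma$. Fix $x\in X$ and put $V=\V_x$. Let $\Gamma_X\subset GL(V)$ be the image of $\pi_1(X,x)$, and $H_X$ the identity component of its Zariski closure. Let $\mathcal H_X$ (resp.\ $\mathcal{AH}_X$) be the space of tensors in $V^\otimes$ whose transports along all paths in $X$ are Hodge (resp.\ dR-absolute Hodge). These are the \emph{generic} Hodge (resp.\ dR-absolute Hodge) tensors, and $G_X$ (resp.\ $G_X^{AH}$) is their pointwise stabilizer in $GL(V)$.

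For subvarieties $Z\subset Y$ we take a common base point in $Z$, so that $H_Z\subset H_Y$. These are the conventions of \cite{K1}. The convention of \cite{KOU}, where subvarieties are first normalized, is treated in Section~\ref{normalization}.

\subsection{Global sections}

We quote two classical theorems.

\begin{thm}\label{classical}
Let $U$ be a smooth variety.
\begin{enumerate}[(i)]
\item \textnormal{(\cite{Sch73}, Theorem 7.22)} The Hodge components of a flat complex global section of a polarized $\mathbb Z$-variation of Hodge structure on $U$ are flat.
\item \textnormal{(\cite{Del70}, II, 4.6 and 5.9)} The flat holomorphic global sections of an algebraic vector bundle with regular integrable connection on $U$ are algebraic. Regularity is stable under pullbacks, duals and tensor products.
\end{enumerate}
\end{thm}

For $t\in X$ let $I_{X,t}\subset\V_t^\otimes$ be the space of tensors invariant under $\pi_1(X,t)$. These are the values at $t$ of the global sections of the local system $\V^\otimes$ on $X$.

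\begin{lem}\label{sections}
\textnormal{ }
\begin{enumerate}[(i)]
\item The Hodge components of a global section of the local system $\V^\otimes_\C$ on $X$ are again global sections of this local system.
\item The map $\sigma_t$ carries $(I_{X,t})_\C$ onto $(I_{X^\sigma,t^\sigma})_\C$.
\end{enumerate}
\end{lem}

\begin{proof}
For smooth $X$ both parts follow from Theorem~\ref{classical}, since conjugation is a bijection between the flat algebraic sections on $X$ and on $X^\sigma$. In general, take a resolution of singularities $r:\tilde X\to X$. It is proper and surjective, hence a topological quotient map. So the sections of a local system on $X$ are those sections $\xi$ of its pullback with $\xi(a)=\xi(b)$ whenever $r(a)=r(b)$, and likewise for $r^\sigma$. Hodge components, conjugation and its inverse are all computed pointwise, so they preserve this condition.
\end{proof}

The next lemma goes back to Deligne and Schmid; compare \cite{And92}.

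\begin{lem}\label{generic}
The space $\mathcal H_X$ consists of the Hodge tensors in $V^\otimes$ fixed by $H_X$. In particular, $H_X\subset G_X\subset G_X^{AH}$.
\end{lem}

\begin{proof}
Let $v\in V^{\otimes(m,n)}$ be a Hodge tensor. It is fixed by $H_X$ if and only if its orbit $\Gamma_Xv$ is finite. If $v\in\mathcal H_X$, this orbit lies in a lattice and consists of Hodge tensors of equal length for the polarization. The polarization is definite on real tensors of type $(0,0)$, so the orbit is finite.

Conversely, if the orbit is finite, then $v$ extends to a section over a connected finite covering of $X$, which is a variety by Riemann's existence theorem. By Lemma~\ref{sections}(i), the components of this section of type other than $(0,0)$ are locally constant. They vanish at one point, hence everywhere.
\end{proof}

\section{The monodromy projector}

In this section we construct the projector and show that it is dR-absolute Hodge. We keep $X$, $x$ and $V$ as above, and write $I=I_{X,x}$ and $\h=\operatorname{Lie}H_X\subset\End V$. For $z\in\C^\times$ let $h(z)\in GL(V_\R)$ act on $V^{p,q}$ by $z^p\bar z^q$. By Lemma~\ref{sections}(i),
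\begin{equation}\label{torus}
h(z)\,I_\R=I_\R .
\end{equation}

\subsection{Construction}

\begin{lem}\label{lie}
\textnormal{ }
\begin{enumerate}[(i)]
\item $\h=\{A\in\End V: A\cdot I=0\}$, where $A$ acts on tensors as a derivation.
\item The form $\tr(AB)$ is nondegenerate on $\h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use a standard argument, as in \cite{And92}. By Chevalley's theorem (\cite{Del82}, Proposition 3.1(a),(b)), any algebraic subgroup of $GL(V)$ is the stabilizer of a line $\Q v$ in a finite direct sum of spaces $V^{\otimes(m,n)}$. Apply this to the Zariski closure $M$ of $\Gamma_X$. Since $\Gamma_X$ preserves a lattice, it acts on $v$ by signs, so the components of $v\otimes v$ lie in $I$. An element fixing $v\otimes v$ preserves the line. Thus $M$ is the pointwise stabilizer of $I$, and (i) follows on taking Lie algebras.

(ii) Let $Q$ be the polarization and $C=h(i)$, so that $Q(u,Cw)$ is a definite symmetric form on $V_\R$. An element $A\in\h_\R$ is skew for $Q$, so its adjoint for this definite form is $A^*=-C^{-1}AC$. By (i) and \eqref{torus}, $A^*$ lies in $\h_\R$. Finally, $\tr(AA^*)>0$ if $A\neq0$.
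\end{proof}

Thus $\End V=\h\oplus\h^\perp$ over $\Q$, where $\perp$ refers to the trace form.

\begin{mydef}
The \emph{monodromy projector} $e_{X,x}\in\End(\End V)=V^{\otimes(2,2)}$ is the projector with image $\h$ and kernel $\h^\perp$. We write $e_X$ when the base point is understood.
\end{mydef}

The same construction applies at every point of $X$, and to $\V^\sigma$ on $X^\sigma$.

\subsection{Absoluteness}

\begin{prop}\label{projector}
The tensor $e_X$ lies in $\mathcal{AH}_X$. Its stabilizer in $GL(V)$ is the normalizer $N(H_X)$.
\end{prop}

\begin{proof}
Let $(V,I,\h,e)$ and $(V',I',\h',e')$ be any two instances of the construction. Let $\varphi:V_\C\to V'_\C$ be a bijection that is semilinear for an automorphism $\tau$ of $\C$, possibly the identity, and extend it to tensors. Then
\begin{equation}\label{natural}
\varphi(I_\C)=I'_\C\quad\Longrightarrow\quad\varphi(e)=e'.
\end{equation}
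Indeed, $A\mapsto\varphi A\varphi^{-1}$ carries $\h_\C$ onto $\h'_\C$ by Lemma~\ref{lie}(i). It also matches their orthogonal complements, because $\tr(\varphi AB\varphi^{-1})=\tau(\tr AB)$. We apply \eqref{natural} three times.
\begin{enumerate}[(a)]
\item Take for $\varphi$ the transport along a path from $x$ to $t$. It carries invariants onto invariants, so it carries $e_{X,x}$ to $e_{X,t}$.
\item Take $\varphi=h(z)$. By \eqref{torus}, $e$ is fixed by every $h(z)$. So every monodromy projector is a Hodge tensor.
\item Take $\varphi=\sigma_t$. By Lemma~\ref{sections}(ii), $\sigma_t(e_{X,t})=e_{X^\sigma,t^\sigma}$, which is a Hodge tensor by (b).
\end{enumerate}
Hence $e_X\in\mathcal{AH}_X$. Conjugation by $g\in GL(V_\C)$ preserves the trace form, so $g$ fixes $e_X$ if and only if $g\h_\C g^{-1}=\h_\C$. As $H_X$ is connected, this means that $g$ normalizes $H_X$.
\end{proof}

\section{Weakly non-factor subvarieties}

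We can now prove the two theorems of the introduction.

\begin{thm}\label{main}
Let $Z\subset S$ be a weakly non-factor subvariety. If $Z$ is special or weakly special, then it is dR-absolutely special.
\end{thm}

\begin{proof}
If $Y\supset Z$ and $H_Y=H_Z$, then $\mathcal H_Y=\mathcal H_Z$ by Lemma~\ref{generic}, so $G_Y=G_Z$. A special subvariety is therefore weakly special, and we may assume that $Z$ is weakly special.

Let $Y\supset Z$ be a subvariety with $G_Y^{AH}=G_Z^{AH}$. Lemma~\ref{generic} and Proposition~\ref{projector} give
\[
H_Y\subset G_Y^{AH}=G_Z^{AH}\subset\Stab(e_Z)=N(H_Z).
\]
So $H_Z$ is normal in $H_Y$. The two hypotheses on $Z$ give first $H_Y=H_Z$ and then $Y=Z$.
\end{proof}

\begin{thm}\label{cutout}
A subvariety $Z\subset S$ is weakly special and weakly non-factor if and only if $e_Z\notin\mathcal H_Y$ for every subvariety $Y\supsetneq Z$.
\end{thm}

\begin{proof}
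Together, the two conditions on $Z$ say that there is no $Y\supsetneq Z$ with $H_Z$ normal in $H_Y$. By Proposition~\ref{projector}, $H_Z$ is normal in $H_Y$ exactly when $H_Y$ fixes the Hodge tensor $e_Z$. By Lemma~\ref{generic}, this means $e_Z\in\mathcal H_Y$.
\end{proof}

\section{Variants}

The same proof covers two other forms of the theorem. Nothing above depends on this section.

\subsection{Monodromy on the normalization}\label{normalization}

In \cite{KOU} the groups of a subvariety $Z$ are those of its normalization $Z^{nor}$. To compare the groups of $Z\subset Y$, one chooses an irreducible component of the preimage of $Z$ in $Y^{nor}$ that surjects onto $Z$, and a base point on its normalization $Z'$. All groups then lie in the same $GL(V)$, and Definition~\ref{defspecial} is read with $Y$ ranging over subvarieties equipped with such a choice.

The map $Z'\to Z^{nor}$ is a finite covering over a dense Zariski open subset, whose fundamental group surjects onto $\pi_1(Z^{nor})$ by normality. Hence $H_{Z^{nor}}=H_{Z'}\subset H_{Y^{nor}}$. Apart from this inclusion, the proofs of Theorems~\ref{main} and~\ref{cutout} use only Lemma~\ref{generic} and Proposition~\ref{projector}, which apply to $X=Z^{nor}$ and $X=Y^{nor}$. Both theorems therefore hold in this convention too.

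Lemma 1.9 of \cite{K1} asserts that $H_Z$ can be computed on the smooth locus, so that the two conventions would give the same group. We have avoided that lemma, because it can fail when $Z$ crosses itself.

\begin{ex}
Let $S=(\Gamma(3)\backslash\mathbb H)^2$, and let $\V$ be the sum of the weight one variations of the two universal elliptic curves. Put
\[
g=\begin{pmatrix}3&0\\0&1\end{pmatrix},\quad
\gamma=\begin{pmatrix}1&0\\-3&1\end{pmatrix},\quad
\gamma'=\begin{pmatrix}1&-3\\0&1\end{pmatrix},\quad
\delta=g^{-1}\gamma'^{-1}g\gamma=\begin{pmatrix}-2&1\\-3&1\end{pmatrix}.
\]
Let $Z\subset S$ be the Hecke curve parametrized by $w\mapsto(w,gw)$. Its normalization and its smooth locus have algebraic monodromy group $\Delta=\{(a,gag^{-1}):a\in SL_2\}$. The matrix $\delta$ is elliptic, so it fixes some $w_0\in\mathbb H$, and $g\gamma w_0=\gamma'gw_0$. A path from $w_0$ to $\gamma w_0$ thus gives a loop in $Z$, showing that $(\gamma,\gamma')\in\Gamma_Z$. This element does not normalize $\Delta$, since $\delta$ is not scalar. But $\Gamma_Z$ normalizes $H_Z$, so $H_Z\neq\Delta$.
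\end{ex}

\subsection{$\ell$-adic components}

Suppose that $\V$ comes from a smooth projective family. Then $\sigma$ also induces a linear isomorphism $\V_{t,\Q_\ell}\to\V^\sigma_{t^\sigma,\Q_\ell}$ for each prime $\ell$, equivariant for $\pi_1^{\text{\'et}}(X,t)\cong\pi_1^{\text{\'et}}(X^\sigma,t^\sigma)$. The topological fundamental groups have dense image in the \'etale ones, so this isomorphism matches the invariant tensors. The proof of \eqref{natural} works over $\Q_\ell$, and shows that every $\ell$-adic conjugate of $e_{X,t}$ is again $e_{X^\sigma,t^\sigma}$. The monodromy projector is therefore absolute Hodge in the full sense of \cite{Del82}. The proof of Theorem~\ref{main} then applies with $G^{AH}$ defined by this stronger notion, which recovers (\cite{K2}, Proposition 2.13).

\end{document}
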